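\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\LF}{\mathsf{LF}}
\newcommand{\ctx}{\mathsf{ctx}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\dol}{\texttt{\$}}
\newcommand{\hash}{\texttt{\#}}

\title{Constructing the Bijective, the Extended and the Traditional Burrows--Wheeler Transform Online in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Burrows--Wheeler transform (BWT) and its bijective and extended variants can be built in linear time once the whole input is known. If the input arrives piece by piece and we must report where the new characters enter the transform, the best known bound is $O(\lg n/\lg\lg n)$ time per character, the cost of an operation on a dynamic string. We show that the amortized complexity of this problem, for alphabet size $\sigma\le n$, is
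\[
\Theta\!\left(\frac{\lg n\cdot\min(\lg\sigma,\lg\lg n)}{(\lg\lg n)^2}\right)
\]
per character. The upper bound is deterministic and beats dynamic strings on small alphabets. The lower bound is unconditional. It holds for randomized algorithms with unlimited space, even if the input arrives in batches of $n^{1-\delta}$ characters. We also show that, for constant alphabets, $O(\lg^{1/2+\delta}n)$ amortized time per character and $O(n)$ bits suffice if positions are needed only on demand. Here $\delta>0$ is any constant.
\end{abstract}

\section{Introduction}

The Burrows--Wheeler transform (BWT)~\cite{bw} of a text $T$ lists the characters preceding the suffixes of $T\dol$, in the lexicographic order of these suffixes. The \emph{extended} BWT~\cite{ebwt} does the same for the conjugates of a multiset of primitive words. The \emph{bijective} BWT (BBWT)~\cite{gil,kufleitner} is the extended BWT of the Lyndon factors of $T$. We refer to the first transform as the \emph{traditional} BWT.

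Each transform can be built by sorting the whole input, or by inserting characters into the transform of the input seen so far. The second method is needed when the data keeps growing. Bannai, K\"arkk\"ainen, K\"oppl and Pi\c{a}tkowski~\cite{source} obtained linear time for the bijective and the extended BWT by sorting. The algorithm they improved on~\cite{bonomo} works by insertions and takes $O(n\lg n/\lg\lg n)$ time. This leaves the question of how much of the logarithmic factor is the price of working online.

\paragraph{Related Work.}
Offline, the traditional BWT can be built in linear time within $O(n\lg\sigma)$ bits~\cite{mnn}, and in $O(n\lg\sigma/\sqrt{\lg n})$ time from a packed text~\cite{sss}. Slower algorithms compute the BBWT in place~\cite{inplace} or with little working space~\cite{tradeoff}.

The usual online algorithm performs one rank query and one insertion per character on a dynamic string. With the data structure of Navarro and Nekrich~\cite{nn}, this takes $O(\lg n/\lg\lg n)$ amortized time per character. Bonomo et al.~\cite{bonomo} obtained the same bound for the extended and the bijective BWT. There are run-length compressed versions~\cite{pp,ohno}, and blockwise algorithms that compute the positions of a whole batch of new suffixes at once~\cite{fgm}. Nishimoto et al.~\cite{rcomp} avoid computing positions altogether. They keep the BWT in a linked representation and need $O(n+r\lg r)$ time for a BWT with $r$ runs.

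General dynamic strings need $\Omega(\lg n/\lg\lg n)$ time per operation, even for binary alphabets~\cite{fs}. This is regarded as the obstacle to faster online maintenance of the BWT, for instance by K\"oppl and Kucherov~\cite[Sect.~2.2]{kk}. However, that lower bound lets an adversary choose each position with $\lg n$ fresh bits, whereas in a binary BWT the adversary chooses one bit per step. It also says nothing about batches. We are not aware of an earlier superlinear lower bound for online BWT construction over a constant alphabet.

\paragraph{Our Result.}
We read the input in the same order as the known online algorithms. For the traditional BWT, the text is read from right to left. For the other two transforms, the input is a non-increasing sequence of Lyndon words, each read from right to left. Section~\ref{secReview} gives the details.

\begin{theorem}\label{thmUpper}
Let $0<\varepsilon\le1/5$ be a constant and $\sigma+1\le\lg^\varepsilon n$. Each of the three transforms can be maintained online, deterministically and in $O(n\lg\sigma)$ bits, with the following bounds.
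\begin{enumerate}
\item[(a)] Processing a character takes $O(\lg^{1/2+2\varepsilon}n)$ amortized time. Access and rank queries on the current transform take $O(\lg n/\lg\lg n)$ time.
\item[(b)] With $O(\lg n\lg\sigma/(\lg\lg n)^2)$ amortized time per character, we can also report every insertion position before reading the next character.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmLower}
Let $\sigma\ge2$, $\lg n\le w\le\lg^{O(1)}n$ and $1\le B\le n/w^{21}$. Consider an algorithm for one of the three transforms that receives its input in batches of $B$ characters and reports the positions of each batch before receiving the next. On some input of length at most $n$, it makes
\[
\Omega\!\left(n\cdot\frac{\lg(n/B)\cdot\min(\lg\sigma,\lg\lg n)}{(\lg\lg n)^2}\right)
\]
probes to $w$-bit memory cells in expectation. This holds with unlimited space, and even if the algorithm is randomized and fails with probability $1/3$.
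\end{theorem}

We use Theorem~\ref{thmUpper}(b) if $\sigma+1\le\lg^{1/5}n$, and the algorithms of~\cite{bonomo,nn} otherwise. This gives matching bounds.

\begin{corollary}
For $2\le\sigma\le n$ and every batch size $B\le n^{1-\delta}$, where $\delta>0$ is a constant, online construction with reported positions has time complexity $\Theta(n\lg n\cdot\min(\lg\sigma,\lg\lg n)/(\lg\lg n)^2)$ for each of the three transforms.
\end{corollary}

The requirement to report positions cannot be dropped from Theorem~\ref{thmLower}, as Theorem~\ref{thmUpper}(a) shows.

Both proofs build on known techniques. The algorithm follows the LF mapping by pointers~\cite{move,rcomp}, combines several LF steps~\cite{nstep}, and stores counters as a snapshot plus small corrections~\cite{dietz}, which are buffered as in the dynamic ranking structure of Chan and P\u{a}tra\c{s}cu~\cite{cp}. The new point is that a single query can prepare the answers for all possible continuations of length $\Theta(\log_\sigma\lg n)$.

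The lower bound uses the epochs of Fredman and Saks~\cite{fs}. We combine them with the selection of a small set of cells~\cite{ptw}, as Larsen~\cite{larsen} did (see also~\cite{wy}), and with the simultaneous simulation of many queries~\cite{pt}. Overlapping substrings of a random string play the role of the butterfly paths of P\u{a}tra\c{s}cu~\cite{unify}. The main difficulty is that consecutive queries share all but one character. We overcome it with a moment bound (Lemma~\ref{lemWindows}).

\section{Preliminaries}

Our algorithm runs on the word RAM with word size $\Theta(\lg n)$. The alphabet is $[1..\sigma]$, and $\dol$ is an additional smallest character. The bound $n$ on the input length is known in advance and assumed to be sufficiently large.

The lower bound holds in the cell probe model. Memory cells and their addresses have $w$ bits, and a \emph{probe} reads a cell and may overwrite it. Computation is free, as is access to the current batch, its number, and a random string. All other information passed between batches must be in memory.

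\paragraph{Strings.}
We write $S[i..j)$ for $S[i]\cdots S[j-1]$, and $S^\omega$ for $SSS\cdots$. Strings are compared lexicographically. The number of occurrences of $c$ in $S[1..i]$ is $\rank_c(S,i)$.

\paragraph{Lyndon Words.}
The \emph{conjugates} of a string are its cyclic rotations. A \emph{Lyndon word} is a string that is strictly smaller than each of its nontrivial rotations. If $W\le W'$ are Lyndon words, then $W^\omega\le W'^\omega$~\cite[Thm.~8]{bonomo}. Every string factors uniquely into a non-increasing sequence of Lyndon words, which can be computed in linear time~\cite{duval}.

\paragraph{Bijective and Extended BWT.}
Take all conjugates $U$ of a multiset of Lyndon words and sort them by $U^\omega$. Their last characters form the extended BWT. For the Lyndon factors of $T$, this is the BBWT of $T$.

\paragraph{LF Mapping.}
We call the entries of a string $L$ its \emph{rows}. A row keeps its identity when other rows are inserted, although its position may change. If $(L[x],x)$ is the $j$-th smallest of the pairs $(L[y],y)$, then $\LF(x)$ is the row at position $j$.

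\section{Reviewing the Online Construction}\label{secReview}

We describe the algorithm of Bonomo et al.~\cite{bonomo} in a form that covers all three transforms. It maintains a string $L$ with exactly one $\dol$, initially $L=\dol$. Reading a character $c$ triggers the following \emph{step}.
\begin{enumerate}
\item Let $x$ be the row holding $\dol$, and set $L[x]\gets c$.
\item If $c$ completes a Lyndon word, let $p=1$. Otherwise, let
\begin{equation}\label{eqStep}
p=1+|\{y:L[y]<c\}|+\rank_c(L,x).
\end{equation}
\item Insert a new row holding $\dol$ at position $p$.
\end{enumerate}
For the traditional BWT, the text is treated as a word that is never completed. For the other two transforms, the row inserted after a completed word belongs to the next word.

Our running example consists of the words \texttt{b}, \texttt{abb} and \texttt{aab}. Its last column shows that the BBWT of \texttt{babbaab} is \texttt{bababab}.
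\begin{center}
\begin{tabular}{c|c|ccc|ccc}
$c$ & \texttt{b} & \texttt{b} & \texttt{b} & \texttt{a} & \texttt{b} & \texttt{a} & \texttt{a}\\
$p$ & 1 & 2 & 3 & 1 & 3 & 2 & 1\\
$L$ & \texttt{\$b} & \texttt{b\$b} & \texttt{bb\$b} & \texttt{\$bbab} & \texttt{bb\$bab} & \texttt{b\$babab} & \texttt{\$bababab}
\end{tabular}
\end{center}

For the analysis, we give each row a \emph{label}. The first row of a word $W$ has label $W^\omega$, or $\dol$ in the traditional case. A row inserted by~\eqref{eqStep} has label $c$ followed by the label of $x$.

\begin{lemma}\label{lemStep}
The rows are always sorted by their labels, where rows of later words come first in case of ties. A step does not change the row $\LF(y)$ for any old row $y\ne x$. After the step, $\LF(x)$ is the formerly first row if $c$ completes a word, and the new row otherwise.
\end{lemma}
\begin{proof}
We use induction over the steps. The first row of the current word has the smallest label, since the Lyndon words are non-increasing. Each other row corresponds to exactly one row $y\ne x$ of the same word, in that its label is $L[y]$ followed by the label of $y$. These other rows are therefore ordered like the pairs $(L[y],y)$. Equation~\eqref{eqStep} counts the first row and the pairs up to $(c,x)$, so the new row is placed correctly. If $c$ completes $W$, then $c$ followed by the label of $x$ is $W^\omega$. In this case $(c,x)$ is the smallest pair without $\dol$.

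This gives the stated value of $\LF(x)$. The pairs of the old rows $y\ne x$ keep their relative order. Before and after the step, $\LF$ maps them onto the old rows other than the first, so their images do not change.
\end{proof}

Hence $L$ is the traditional BWT of the text read so far or, after each completed word, $\dol$ followed by the extended BWT. Moreover, the rows of the current word form a cycle of $\LF$ in the order of their creation.

An algorithm \emph{reports the positions} of a batch of $B$ steps if it outputs either the $B$ values of $p$, or the set of positions that the $B$ new rows occupy at the end of the batch. The first output determines the second. Our algorithm produces the first, and our lower bound needs only the second.

\section{Our Algorithm}

We first maintain $L$ without knowing any absolute position. We then recover the positions with one expensive query every $t$ steps. Throughout this section, let
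\[
\lambda=\lg n,\qquad t=\left\lfloor\frac{\varepsilon\lg\lambda}{\lg(\sigma+1)}\right\rfloor\ge1,\qquad C=(\sigma+1)^t\le\lambda^\varepsilon,\qquad D=2^{\lceil\sqrt\lambda\rceil},\qquad M=D^3.
\]

\subsection{Contexts and Colors}

Let $\ctx_0(x)$ be the empty string, and let $\ctx_i(x)=L[\LF^{i-1}(x)]\,\ctx_{i-1}(x)$. We call $\ctx_t(x)$ the \emph{color} of the row $x$. There are $C$ colors, and the color determines $\ctx_i(x)$ for all $i\le t$. The following is the usual invariant of radix sorting.

\begin{lemma}\label{lemJump}
The position of $\LF^i(x)$ is
\[
|\{y:\ctx_i(y)<\ctx_i(x)\}|+|\{y\le x:\ctx_i(y)=\ctx_i(x)\}|.
\]
\end{lemma}
\begin{proof}
By definition, $\LF(y)<\LF(x)$ if and only if $(L[y],y)<(L[x],x)$. By induction, $\LF^i(y)<\LF^i(x)$ if and only if $(\ctx_i(y),y)<(\ctx_i(x),x)$.
\end{proof}

For $L=\texttt{b\$babab}$ in our example, the values of $\ctx_2$ are \texttt{ab}, \texttt{b\$}, \texttt{bb}, \texttt{\$a}, \texttt{ab}, \texttt{ba}, \texttt{bb}. Thus $\LF^2(1)=1+1=2$, which is the position reported two steps after the start of the last word.

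\subsection{Counting All Colors at Once}

We partition $L$ into a linked list of \emph{blocks} of between $M$ and $2M$ rows. As long as there is only one block, it may be shorter. A block has $C$ counters, storing the number of its rows of each color. The colors of individual rows are not stored. The \emph{histogram} of a block gives, for every color, the sum of the counters of all preceding blocks.

A histogram occupies $C$ words. Nevertheless, we can compute it in the time of a single rank query.

\begin{lemma}\label{lemCount}
With $o(n)$ bits of space and $o(n)$ preprocessing time, we can
\begin{enumerate}
\item[(i)] add $\pm1$ to a counter of a given block in $O(\lambda^{1/2+\varepsilon})$ amortized time,
\item[(ii)] decide which of two blocks comes first in $O(\sqrt\lambda)$ time,
\item[(iii)] compute the histogram of a block in $O(\lambda/\lg\lambda)$ time,
\item[(iv)] find the block and the offset of a given position in $O(\lambda/\lg\lambda)$ time, and
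\item[(v)] replace a block by its two halves, given their counters, in $O(M)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
The blocks are the leaves of a B-tree with degrees between $D$ and $2D$, where the root may have fewer children. Its height is $O(\sqrt\lambda)$. A node stores its parent, its index among its siblings, and the $C$ counter totals of its subtree. This gives~(ii).

An internal node also stores a \emph{snapshot}. For each child and each color, the snapshot holds the total of the preceding children at the time it was taken. The corresponding numbers of rows are kept in a fusion tree~\cite{fw}, which is built in $D\lambda^{O(1)}$ time and answers predecessor queries in $O(\lg D/\lg\lambda)$ time. We rebuild the node, taking a new snapshot, after $D^2$ updates in its subtree and whenever its list of children changes. A rebuild costs $D\lambda^{O(1)}=O(D^2)$ time. So (v) takes $O(\sqrt\lambda D^2)=O(M)$ time, and the other rebuilds cost constant amortized time per update and level.

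\emph{Recent updates.} At a fixed node, an update is a triple (child index, color, sign) of $O(\sqrt\lambda)$ bits. We keep the updates since the snapshot in an auxiliary tree whose leaves are the child indices. This tree has degree $\lceil\lambda^\varepsilon\rceil$ and height $O(\sqrt\lambda/\lg\lambda)$. Each of its internal nodes has a buffer of updates. For each branch and each color, it also stores the net sum of the updates passed into that branch.

Choose $g=\Theta(\sqrt\lambda)$ so that $2g$ updates fit into $\lambda/10$ bits. Each net sum has absolute value at most $D^2$, so all sums of an auxiliary node take $O(\lambda^{1/2+2\varepsilon})=o(\lambda)$ bits. We can therefore manipulate such a node with lookup tables indexed by at most $\lambda/2$ bits.

A new update enters the buffer of the auxiliary root. When a buffer holds at least $g$ updates, we pass $g$ of them to their branches, adjust the sums, and continue recursively. Updates reaching a leaf are dropped. No buffer ever holds $2g$ updates. Passing $g$ updates takes $O(1)$ lookups per branch, so an update costs $O(\lambda^\varepsilon/g)$ per auxiliary level. This is $O(\lambda^\varepsilon)$ per level of the B-tree, which proves~(i).

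\emph{Queries.} Fix a child index $j$ at a node of the B-tree. A recent update with a smaller index is either in a buffer on the auxiliary path to $j$, or it has been passed into a branch to the left of this path. One lookup per auxiliary level collects these contributions for all colors, as a packed vector of $O(C\sqrt\lambda)$ bits. We add the vectors in packed form, unpack the result once, and add the snapshot. This takes $O(\sqrt\lambda/\lg\lambda+C)=O(\sqrt\lambda/\lg\lambda)$ time. Summing over the ancestors of a block gives~(iii).

For (iv), we descend from the root. The row numbers of a snapshot are wrong by at most $D^2<M$. If a node has several children, each has at least $M$ rows. Hence the fusion tree leaves $O(1)$ candidates for the correct child, and we test them by computing their exact sums as above.
\end{proof}

\subsection{Steps without Positions}\label{secLocal}

We cut each block into packed chunks of $\Theta(\sigma\lambda)$ characters. They are the leaves of a balanced binary tree, whose nodes count the occurrences of each character below them. This tree has height $O(\sqrt\lambda)$, and a chunk occupies $O(\sigma\lg\sigma)$ words. Access, rank, replacement and insertion within a block thus take $O(\lambda^{1/2+\varepsilon})$ time.

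A row is addressed by its block and its offset. To remember a row across insertions, we create a \emph{handle}. The handles into a block are kept in a balanced tree that stores the distances between consecutive handles and their subtree sums. Creating, deleting or resolving a handle takes $O(\sqrt\lambda)$ time, as does adjusting this tree after an insertion. We call all these operations within a block \emph{local}.

We keep handles to the $t+1$ most recently created rows. For each block and each character $c\ne\dol$ occurring in it, we also keep a \emph{link}. This is a handle to $\LF(y)$, where $y$ is the first row of the block holding $c$.

If a row holds the $j$-th $c$ of its block, then its image under $\LF$ lies $j-1$ rows after the target of the link. Since $j\le2M$, reaching it crosses $O(1)$ block borders. The image of the row holding $\dol$ is the first row. Hence $\LF$ costs $O(1)$ local operations, and computing a color costs $O(t)$ local operations.

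A step with character $c$ now works as follows. Let $x$ be the row holding $\dol$, and let $j$ be the number of occurrences of $c$ before $x$ in its block.
\begin{enumerate}
\item Find the place of the new row. If $c$ completes a word, it is the front of $L$. Otherwise, if $c$ occurs in the block of $x$, then by~\eqref{eqStep} the new position exceeds the current position of the link target by $j$. We find this place locally. In the remaining case, we evaluate~\eqref{eqStep} with a histogram and the totals of the root, and apply Lemma~\ref{lemCount}(iv).
\item Compute the colors of the $t$ most recent rows of the current word, or of all its rows if there are fewer. Decrement the corresponding counters.
\item Write $c$ into $x$ and insert the new row. If $j=0$, set the link for $c$ in the block of $x$ to the row $\LF(x)$ given by Lemma~\ref{lemStep}.
\item Compute the new colors of the rows from item~2 and the color of the new row. Increment the corresponding counters.
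\item If a block has reached $2M$ rows, compute the counters and the links of its two halves by evaluating $\LF$. Then rebuild the halves, distribute the handles, and apply Lemma~\ref{lemCount}(v).
\end{enumerate}

\subsection{Recovering the Positions}\label{secRecover}

At the beginning of a word, and after every $t$ steps within a word, the row holding $\dol$ becomes the \emph{anchor} $x_0$. We then compute the histogram of its block. At the beginning of a word this histogram is zero, and no query is needed. Whenever a counter changes, we use Lemma~\ref{lemCount}(ii) to keep the histogram up to date. After a split, we recompute it.

A step completing a word has $p=1$. Consider any other step, and let it be the $i$-th since the anchor was chosen, where $i\le t$. By Lemma~\ref{lemStep}, the new row is $\LF^i(x_0)$. We evaluate Lemma~\ref{lemJump} in the current string $L$.

The first term is a sum of totals stored at the root. The blocks before the anchor's block contribute a sum of histogram entries to the second term. Both sums take $O(C)$ time. It remains to find the size of
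\[
E_i=\{y\le x_0: y\text{ is in the block of }x_0\text{ and }\ctx_i(y)=\ctx_i(x_0)\}.
\]
The size of $E_0$ is the offset of $x_0$. By Lemma~\ref{lemJump}, $\LF^e(E_e)$ is the interval of $|E_e|$ rows ending at $\LF^e(x_0)$. Therefore $|E_{e+1}|$ is the number of occurrences of $L[\LF^e(x_0)]$ in this interval. The interval meets $O(1)$ blocks, so we obtain $|E_i|$ with $O(t)$ local operations.

\subsection{Correctness and Time Complexity}

By Lemma~\ref{lemStep}, $x$ is the only old row whose character or image under $\LF$ changes in a step. Thus no other link needs to be changed. An old row can change its color only if it reaches $x$ in fewer than $t$ applications of $\LF$, and these are the rows treated in item~2. So all links and counters stay correct.

Items 1--4 use $O(t^2)$ local operations and $O(t)$ counter updates, apart from the last case of item~1. This is $O(\lambda^{1/2+2\varepsilon})$ amortized time. The last case of item~1 adds a new character to a block. It happens at most $\sigma$ times for each of the $O(1+n/M)$ blocks ever created, and costs $o(n)$ time in total. There are at most $n/M$ splits, each costing $O(Mt)$ local operations. An access or rank query on $L$ consists of Lemma~\ref{lemCount}(iv), one histogram and one local operation. This proves the time bounds of Theorem~\ref{thmUpper}(a).

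Section~\ref{secRecover} adds $O(\lambda^{1/2+2\varepsilon})$ time per step and $O(n/t)$ histogram queries. Since $1/2+2\varepsilon\le9/10$, the total time is
\[
O\!\left(n\lambda^{9/10}+\frac nt\cdot\frac{\lambda}{\lg\lambda}\right)=O\!\left(\frac{n\lg n\lg\sigma}{(\lg\lg n)^2}\right).
\]

\subsection{Space Complexity}

The chunks take $O(n\lg\sigma)$ bits. The binary trees above them take $O(\sigma)$ words per chunk, which is $O(n)$ bits. There are $O(\sigma(1+n/M)+t)$ handles, and the structure of Lemma~\ref{lemCount} takes $o(n)$ bits. This completes the proof of Theorem~\ref{thmUpper}.

\section{The Lower Bound}

We now prove Theorem~\ref{thmLower}. We may assume that $B\ge\lg^3n$, since otherwise we can merge consecutive batches into batches of size $\Theta(\lg^3n)$. We may also assume that the expected total number of probes is at most $n\lg n$ on every input. Let $\sigma\ge4$ for now. Smaller alphabets are treated in Section~\ref{secBinary}.

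\subsection{The Hard Input}

We use $d=\min(\sigma-2,\lfloor\lg n\rfloor)$ characters as \emph{digits} $0,\dots,d-1$, together with a smaller character~$\vdash$ and a larger character~$\hash$. Let $s$ be the smallest even number with $d^s\ge w^8$, and put
\[
b=d^s,\quad \ell=\lceil\log_dn\rceil,\quad N=\lfloor n/B\rfloor,\quad u=\left\lfloor\frac{B}{4d(\ell+1)}\right\rfloor,\quad h=\left\lfloor\frac B{4s}\right\rfloor .
\]
Then $w^8\le b\le w^{10}$ and $s=\Theta(\lg\lg n/\lg d)$.

For $0\le x<Nu$, let $\key(x)$ consist of the $\ell$ digits of $x$, with the least significant digit first. Choose independent uniform \emph{weights} $a_x\in[0..d-1]$. The string $G_x$ consists of $d$ \emph{records} of length $\ell+1$. The first $a_x$ records are $\key(x)\hash$. The others are obtained from $\key(x)\hash$ by replacing the first digit with $\hash$.

Batch number $\tau\in[1..N]$ is the word
\[
W_\tau={\vdash}\ \langle N-\tau\rangle\ \hash\cdots\hash\ G_{(\tau-1)u}\cdots G_{\tau u-1}\ Y_\tau\ \hash .
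\]
Here $\langle\cdot\rangle$ is the usual representation with $\ell$ digits, and $Y_\tau$ consists of $hs+3\ell$ independent uniform digits. The nonempty run of $\hash$ pads the word to length $B$. These words are decreasing Lyndon words, so the input is valid for all three transforms.

The \emph{queries} of batch $\tau$ are the strings $Q=Y_\tau[j..j+3\ell)$ for $j\in[1..hs]$. Each belongs to the new row whose label starts at this position. We call the batch \emph{tie-free} if none of its queries occurs at a second position in $W_1,\dots,W_\tau$. This fails with probability at most $n^2d^{-3\ell}\le1/n$.

\begin{lemma}\label{lemDecode}
Suppose that batch $\tau$ is tie-free. From its reported positions, $W_\tau$, and $Y_1,\dots,Y_{\tau-1}$, we can compute for each of its queries $Q$ the sum of the weights $a_x$ with $x<(\tau-1)u$ and $\key(x)<Q[1..\ell]$.
\end{lemma}
\begin{proof}
The label of any other row differs from $Q$ within $3\ell$ characters, and no later than at its own first non-digit. Since all words end with $\hash$, no such comparison crosses the end of a word. Thus $W_\tau$ determines the rank of the row of $Q$ among the new rows. With the reported positions, we obtain the number of old rows that precede it.

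The weights affect only the first characters of records, and each record is preceded by $\hash$. So for a row that does not start at the beginning of a record, the comparison with $Q$ is independent of the weights. We subtract the contribution of these rows. Of the $d$ rows starting at the records of $G_x$, exactly $a_x$ precede the row of $Q$ if $\key(x)<Q[1..\ell]$, and none otherwise.
\end{proof}

\subsection{Epochs}

Choose $\tau$ uniformly among the integers with $N/2<\tau\le N$. Let $\beta=b^2$ and $k=\lfloor\log_\beta(N/2)\rfloor$. Since $B\le n/w^{21}$, we have $k\ge1$ and $k=\Omega(\lg(n/B)/\lg\lg n)$.

For $i\in[1..k]$, \emph{epoch} $i$ consists of the batches $\tau-\beta^i,\dots,\tau-\beta^{i-1}-1$. Let $\mathcal C_i$ be the set of cells whose last write before batch $\tau$ took place in epoch $i$.

\begin{lemma}\label{lemEpoch}
For every $i\in[1..k]$, batch $\tau$ makes at least $h/400$ probes to $\mathcal C_i$ in expectation.
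\end{lemma}

The sets $\mathcal C_i$ are disjoint. Hence the lemma gives at least $(N/2)\,kh/400=\Omega(nk/s)$ expected probes in total, which is the bound of Theorem~\ref{thmLower}.

For the proof, fix $i$. Let $K=d^m$ be the largest power of $d$ not exceeding the number of weights in epoch~$i$. We call the first $K$ of these weights the \emph{secret}, and their keys the \emph{secret keys}. We have $s\le m\le\ell$ and
\[
K\ge\frac{\beta^iu}{2d}\ge\frac{\beta^iB}{16d^2(\ell+1)}\ge\frac{\beta^iB}{w^4}.
\]
Sort the secret keys, and let $P_\gamma$ be the sum of the weights of the first $\gamma$ of them, modulo $d$. Then $P_1,\dots,P_K$ are independent and uniform. The \emph{answer} to a query $Q$ is $P_{\gamma(Q)}$, where $\gamma(Q)$ counts the secret keys smaller than $Q[1..\ell]$. By Lemma~\ref{lemDecode}, the answers of a tie-free batch can be computed from its reported positions and the non-secret part of the input.

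The \emph{window} of a query $Q$ is $Q[1..m]$. The secret keys come from $d^m$ consecutive numbers, so every string of $m$ digits is a prefix of exactly one of them. If the window of $Q$ has numerical value $y$, then $\gamma(Q)\in\{y,y+1\}$. Queries with $\Delta$ distinct windows therefore have at least $\Delta/2-1$ distinct nonzero values of $\gamma$. For fixed queries with $\Delta$ distinct windows and fixed guesses of their answers, this gives
\begin{equation}\label{eqGuess}
\Pr_{\text{secret}}[\text{all guesses are correct}]\le d\cdot d^{-\Delta/2}.
\end{equation}

We will try $V=\beta^{i-1}w^4$ candidates for $Y_\tau$, all on the same memory state. A list of $V$ candidates is called a \emph{tuple}. Put $H=Vh$. Since $B/(8s)\le h\le B/(4s)$ and $b\ge w^8$, we have
\begin{equation}\label{eqSizes}
H\ge\beta^{i-1}Bw^2\qquad\text{and}\qquad 2Hs\le VB\le K/b.
\end{equation}

\subsection{Counting Distinct Windows}

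To apply~\eqref{eqGuess}, we need many distinct windows, except with exponentially small probability. For arbitrary tuples the failure probability is too large, because consecutive windows overlap. We therefore restrict attention to tuples that pass a simple test.

The \emph{core} at position $p\in[1..hs+s]$ of a candidate $Y$ is $Y[p..p+m-s)$. A tuple has $V(h+1)s\le2Hs$ core positions. We call it \emph{spread} if at most $70Hs$ ordered pairs of its core positions have equal cores. A position paired with itself is included in this count.

\begin{lemma}\label{lemSpread}
Let $\mathcal G$ contain at least a quarter of all candidates. With probability at least $4^{-V}/2$, a uniform tuple is spread and has all its candidates in $\mathcal G$.
\end{lemma}
\begin{proof}
In a uniform tuple, two distinct core positions have equal cores with probability $d^{-(m-s)}=b/K$, even if the cores overlap. Condition on all candidates being in $\mathcal G$, which has probability at least $4^{-V}$. The candidates remain independent, and the probability of equal cores grows by a factor of at most $16$. By~\eqref{eqSizes}, the expected number of pairs is at most $2Hs+16(2Hs)^2b/K\le34Hs$. The claim follows from Markov's inequality.
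\end{proof}

\begin{lemma}\label{lemWindows}
Draw $w$ independent uniform tuples. Let $\Delta$ be the number of distinct windows among all their queries, and let $\mathcal E$ be the event that all $w$ tuples are spread. Then
\[
\mathbb E\bigl[\mathbf 1_{\mathcal E}\,d^{-\Delta/2}\bigr]\le b^{-wH/10}.
\]
\end{lemma}
\begin{proof}
Reveal the $wV$ candidates one after another, each from right to left. A position is \emph{earlier} than another if it lies in a previous candidate, or further right in the same candidate. A window is \emph{fresh} if it differs from the windows of all queries at earlier positions. So $\Delta$ is the number of fresh windows.

Divide the query positions of each candidate into the $h$ \emph{segments} $[p-s..p)$ with $p=s+1,2s+1,\dots,hs+1$. There are $wH$ segments in total. Such a segment is \emph{light} if at most $b^{1/4}$ earlier core positions have the same core as $p$. This is determined before the digits of the segment are revealed.

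Consider a light segment, and suppose that the window at $p-e$ is not fresh for some $e$ with $s/2<e\le s$. It equals the window at an earlier position $j'$. Then $p'=j'+e$ is a core position earlier than $p$, and it has the same core as $p$. Moreover, the $s/2$ digits before $p$ equal the $s/2$ digits before $p'$. For a fixed $p'$, the latter has probability $d^{-s/2}=b^{-1/2}$, because each new digit must equal a digit revealed before it.

There are at most $b^{1/4}$ choices of $p'$. So with probability at least $1-b^{-1/4}$, the number $f$ of fresh windows in the segment is at least $s/2$. Conditioned on everything revealed before a light segment, we obtain
\[
\mathbb E\bigl[d^{-f/2}\bigr]\le d^{-s/4}+b^{-1/4}=2b^{-1/4}\le b^{-1/5}.
\]
For any other segment, $d^{-f/2}\le1$. Let $\Lambda$ be the number of light segments. Taking conditional expectations segment by segment gives
\[
\mathbb E\bigl[d^{-\Delta/2}\,b^{\Lambda/5}\bigr]\le1.
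\]

It remains to show that $\mathcal E$ implies $\Lambda\ge wH/2$. Let $n_r(z)$ be the number of positions with core $z$ in the $r$-th tuple, and let $n(z)=\sum_rn_r(z)$. Under $\mathcal E$, the Cauchy--Schwarz inequality gives
\[
\sum_zn(z)^2\le w\sum_r\sum_zn_r(z)^2\le70w^2Hs.
\]
Since $b^{1/4}\ge w^2$, at most $70Hs$ positions have a core $z$ with $n(z)>b^{1/4}$. Hence at most $70Hs\le wH/2$ segments are not light.
\end{proof}

\subsection{Every Epoch Is Probed Often}

\begin{proof}[Proof of Lemma~\ref{lemEpoch}]
Suppose that the expectation is below $h/400$. We call an execution \emph{good} if
\begin{enumerate}
\item batch $\tau$ is tie-free and its positions are reported correctly,
\item batch $\tau$ makes at most $h/40$ probes to $\mathcal C_i$, and
\item $|\mathcal C_i|\le b^2H$, and at most $H$ cells are written in the $\beta^{i-1}$ batches preceding batch $\tau$.
\end{enumerate}
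The first condition fails with probability at most $1/3+o(1)$, and the second with probability at most $1/10$. For the third, note that a fixed batch is among the $z$ batches preceding $\tau$ for at most $z$ values of $\tau$. Thus these $z$ batches make at most $zn\lg n/(N/2)\le4zB\lg n$ probes in expectation, and more than $zBw^2$ probes with probability $o(1)$. We apply this with $z=\beta^i$ and $z=\beta^{i-1}$ and use~\eqref{eqSizes}. Altogether, an execution is good with probability at least $1/2$.

Fix $\tau$, the random string of the algorithm, and all of the input except the secret and $Y_\tau$, in such a way that this probability is still at least $1/2$. The memory state before epoch $i$ is now fixed. Call a secret \emph{good} if at least a quarter of the candidates for $Y_\tau$ give a good execution with it. At least a quarter of the secrets are good.

A \emph{patch} is a list of at most $2H$ addresses with contents. There are at most $2^{4wH+1}$ patches. A patch $Z$ defines guesses for the answers of every candidate, as follows. We write $Z$ over the memory state before epoch $i$, run batch $\tau$ with this candidate, and decode the output as in Lemma~\ref{lemDecode}. If the run does not halt or the decoding fails, we guess zeros. These guesses do not depend on the secret.

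For a secret $a$, let $\pi(Z,a)$ be the probability that a uniform tuple is spread and that all guesses for its candidates are correct. We estimate $\sum_Z\mathbb E_a[\pi(Z,a)^w]$ from both sides.

\emph{From below.} Let $a$ be a good secret. By Lemma~\ref{lemSpread}, at least a $4^{-V}/2$ fraction of the tuples are spread and give only good executions. The $V$ executions of such a tuple probe at most $H/40$ cells of $\mathcal C_i$ in total. The set $\mathcal C_i$ does not depend on the tuple, and it has at most $(40\mathrm e\,b^2)^{H/40}\le b^{3H/40}$ subsets of size at most $H/40$. Choose the subset that is the set of probed cells for the largest number of these tuples.

Let $Z$ consist of this subset and of all cells written in the $\beta^{i-1}$ batches preceding batch $\tau$, each with its true content just before batch $\tau$. For the tuples belonging to the subset, every probed cell is either in $Z$ or was not written between the start of epoch $i$ and the start of batch $\tau$. Their runs on the patched memory are thus the true runs, and all guesses are correct. Since $V\le H$,
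\[
\pi(Z,a)\ge\tfrac12\,4^{-V}b^{-3H/40}\ge2^{-3H}b^{-3H/40}.
\]

\emph{From above.} Fix any patch $Z$. Then $\mathbb E_a[\pi(Z,a)^w]$ is the probability, over a uniform secret and $w$ independent uniform tuples, that all tuples are spread and all guesses are correct. We fix the tuples first and apply~\eqref{eqGuess}, and then Lemma~\ref{lemWindows}. This bounds the probability by $d\,b^{-wH/10}$.

Combining both estimates, we get
\[
\tfrac14\,2^{-3wH}b^{-3wH/40}\ \le\ \sum_Z\mathbb E_a[\pi(Z,a)^w]\ \le\ 2^{4wH+1}\,d\,b^{-wH/10}.
\]
Taking $(wH)$-th roots yields $b^{1/40}\le2^7(8d)^{1/(wH)}\le2^8$. This contradicts $b\ge\lg^8n$ for large $n$.
\end{proof}

\subsection{Binary Alphabets}\label{secBinary}

For $\sigma\in\{2,3\}$, construct $N$ words as above, with $d=2$ and word length $\lfloor B/7\rfloor$. The proof uses the assumption $B\ge\lg^3n$ only up to a constant factor. Number the four characters in increasing order, and encode the character with binary number $c_1c_2$ as $\texttt{001}c_1\texttt{1}c_2\texttt{1}$. Pad each encoded word to length $B$ by appending ones.

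A label starts with \texttt{00} exactly if it starts at the beginning of a codeword. These rows precede all rows that start elsewhere in a word, and the code preserves the order of the characters. Hence the encoded words are decreasing Lyndon words, and the number of old rows preceding a query row of a tie-free batch is unchanged. Lemma~\ref{lemDecode} therefore still holds, and the rest of the proof loses only a constant factor. This completes the proof of Theorem~\ref{thmLower}.

\section{Conclusion}

We determined the amortized cost of building the traditional, the bijective and the extended BWT online with reported positions. For constant alphabets it is $\Theta(\lg n/(\lg\lg n)^2)$ per character, and it reaches the cost of a dynamic string once $\sigma=\lg^{\Omega(1)}n$. Batches of size $n^{1-\delta}$ do not help. Both bounds reflect the same fact: a probe into one of the $\Theta(\lg n/\lg\lg n)$ epochs can serve about $1+\log_\sigma\lg n$ steps on average, and no more.

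\subsection*{Open Problems}

We have no matching algorithm when the number of batches is $n^{o(1)}$. For constant alphabets, Theorem~\ref{thmLower} permits linear time for up to $2^{O((\lg\lg n)^2)}$ batches. Can this be attained?

We do not know whether the update time of Theorem~\ref{thmUpper}(a) is close to optimal. It equals the bound of Chan and P\u{a}tra\c{s}cu~\cite{cp} for general dynamic ranking, although an update of the BWT carries far fewer bits.

Finally, it is open whether the bounds of Theorem~\ref{thmUpper} can be made worst-case, or achieved in space proportional to the number of runs of the transform.

\end{document}
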